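\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Cancellation for free fundamental groups]{On cancellation and splitting of 4-manifolds\\ with free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{unthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{unrem}{Remark}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\times}
\newcommand{\xo}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\gens}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
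We prove a cancellation theorem for hermitian forms over the integral group ring of a free group, with bounds that do not depend on the rank of the group. It follows that a closed, oriented 4-manifold with free fundamental group and $b_2-|\sigma|\geq 24$ is $s$-cobordant to the connected sum of a simply-connected manifold with copies of $S^1\x S^3$. This holds in both the topological and smooth categories. In the same range, every Poincar\'e 4-complex with free fundamental group is homotopy equivalent to a manifold. Disc embedding is replaced by Khan's realization of surgery obstructions through topological cobordisms.
\end{abstract}

\maketitle

\section{Introduction}

A closed, oriented 4-manifold $X$ whose fundamental group $F$ is free of rank $n$ splits as $X_0\,\#\,n(S^1\x S^3)$ after sum with sufficiently many copies of $S^2\x S^2$ \cite{Hil95}. The cancellation problem asks when those copies can be removed. The obstruction, up to $s$-cobordism, is that the intersection form over $\Z F$ may not be extended from $\Z$ \cite{CH,Hil04,HKT}. For $n=1$, Hambleton and Teichner found a definite form which is not extended, and they proved that the form is extended if $b_2-|\sigma|\geq 6$ \cite{HT}. Cancellation theorems are also available for finite groups \cite{HK} and polycyclic-by-finite groups \cite{CS}. All of these rest on stable range arguments over noetherian rings. For $n\geq2$ the ring $\Z F$ is not noetherian, and we know of no earlier bound, even one depending on $n$.

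There is a companion existence problem. Every nonsingular hermitian form on a finitely generated free $\Z F$-module belongs to a Poincar\'e 4-complex \cite{Hil04}, and one asks whether that complex has the homotopy type of a manifold. Krushkal and Lee solved the surgery problem when the form is extended \cite{KL}. A general surgery theorem is not to be expected: a recent preprint constructs a Poincar\'e duality group of dimension four with no manifold model \cite{OAI}.

We solve both problems in a range that is independent of $n$. First, we prove the algebraic cancellation theorem. Then, we pass from forms to manifolds by the cobordism method of \cite{Khan}.

\subsection{The range}

Write $b_2^\pm$ for the dimensions of maximal definite subspaces of the ordinary intersection form. Assume:

\begin{hyp}\label{Hyp_Range}
The closed, connected, oriented 4-manifold or Poincar\'e 4-complex $X$ has free fundamental group of rank $n$, and
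\[
b_2^+(X)\geq7,\qquad b_2^-(X)\geq7,\qquad b_2(X)\geq24.
\]
\end{hyp}

The inequalities hold whenever $b_2-|\sigma|\geq24$. Some restriction is needed for every $n\geq1$, because the form of \cite{HT} remains non-extended after induction to $\Z F$.

\subsection{Main results}

Let $H$ denote the hyperbolic plane.

\begin{unthm}[\ref{Thm_Seven}, \ref{Thm_Cancel}]
Let $L$ be a nonsingular hermitian form on a finitely generated free $\Z F$-module. Then $L\perp H^7$ is extended from $\Z$. If the augmentation of $L$ satisfies the inequalities of (\ref{Hyp_Range}), then $L$ itself is extended from $\Z$.
\end{unthm}

The topological applications are the following.

\begin{unthm}[\ref{Thm_Exist}]
A Poincar\'e complex satisfying (\ref{Hyp_Range}) is homotopy equivalent to a closed $\TOP$ 4-manifold.
\end{unthm}

\begin{unthm}[\ref{Thm_TOP}, \ref{Thm_DIFF}]
A $\TOP$ manifold satisfying (\ref{Hyp_Range}) is $s$-cobordant to $X_0\,\#\,n(S^1\x S^3)$ with $X_0$ simply-connected. Such manifolds are classified up to $s$-cobordism by $n$, the ordinary intersection form, and the Kirby--Siebenmann invariant. The $\DIFF$ manifolds satisfying (\ref{Hyp_Range}) are classified up to smooth $s$-cobordism by $n$ and the ordinary intersection form.
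\end{unthm}

The last statement extends Wall's $h$-cobordism theorem \cite{Wall} to free groups in this range.

\begin{unrem}
We do not claim that the constants are optimal; for $n=1$ the bound of \cite{HT} is better. We do not settle the indefinite forms outside the range, and our $s$-cobordisms are not shown to be products.
\end{unrem}

\subsection{Techniques}

Khan observed that elements of $L_5(\Z\pi)$ in the image of assembly can often be realized by topological normal bordisms of a 4-manifold, with no embedded discs or spheres \cite[\S2]{Khan}. He used this to split 5-manifolds. We use it to split 4-manifolds. It reduces the problem to one about forms, a reduction also found in \cite{Hil04,HKT}.

The new work is on those forms. Over a field, we shorten an isotropic vector by isometries, measuring it in the Cayley tree. This is a hermitian analogue of Cohn's algorithm \cite{Cohn64}, in the geometric style of Hog-Angeloni \cite{Hog}. We then descend to $\Z$ one prime at a time, as Bass did for projective modules following Seshadri \cite{Bass}, with a version of Kneser's neighboring lattices \cite{Kneser}. Eichler transformations, and the use of spare hyperbolic planes to correct a Gram matrix, are classical devices.

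\section{Isotropic vectors over a field}\label{Sec_Field}

Group rings of $F$ have the involution $\bar g=g^{-1}$ and the augmentation $\eps$. A \textbf{form} is a nonsingular hermitian pairing $\lambda$ on a finitely generated free right module, with $\lambda(xa,yb)=\bar a\lambda(x,y)b$. A vector is \textbf{unimodular} if it generates a free summand of rank one. A \textbf{lagrangian} is a summand $\ell$ with $\ell=\ell^\perp$.

In this section $k$ is any field and $R=kF$. We use these results of Cohn \cite{Cohn64,Cohn66} (see also \cite{Hog}). Submodules of free $R$-modules are free, so the kernel of a map between free modules is a summand. The group $GL_m(R)$ is generated by elementary and diagonal matrices. The units of $R$ are the nonzero \textbf{monomials} $cg$, with $c\in k$ and $g\in F$.

\begin{defn}\label{Defn_Frame}
Let $P$ be a form over $R$. A $k$-subspace $W\subset P$ is \textbf{constant} if $\lambda$ restricts to a nondegenerate $k$-valued pairing on $W$. It is a \textbf{frame} if moreover $WR=P$. A \textbf{block} is a constant line, or a constant plane with a basis $u,u'$ such that $\lambda(u,u)=0$ and $\lambda(u,u')=1$. Every constant subspace is an orthogonal sum of blocks.

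The \textbf{shift} of a constant subspace $W$ by $g\in F$ is the isometry which sends $w\in W$ to $wg$ and fixes $W^\perp$. For an isotropic vector $u$ and a monomial $m$, there is the \textbf{transvection}
\[
t_{u,m}(x)=x+u(m-\bar m)\lambda(u,x).
\]
Two frames $V,V'$ are \textbf{adjacent} if $V'$ is the image of $V$ under the shift of a block in $V$, or under some $t_{u,m}$ with $u\in V$. They are \textbf{equivalent} if a chain of adjacent frames joins them.
\end{defn}

One composite move will be used repeatedly. Let $V=\gens{u,u'}\perp V_1$, where the first summand is a block. Let $w\in V_1$ and $m=cf$. Shift $\gens{u,u'}$ by $f^{-1}$, and then shift $\gens{uf^{-1},u'f^{-1}+cw}$ by $f$. The resulting frame is spanned by $u$, by $u'+wm$, and by the vectors $w'-u\bar m\lambda(w,w')$ for $w'\in V_1$. The latter vectors form an isometric copy of $V_1$. The coordinates of $v=ua+u'b+y$, where $y\in V_1R$, become
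\begin{equation}\label{Eqn_Move}
y^{\mathrm{new}}=y-wmb,\qquad a^{\mathrm{new}}=a+\bar m\,\lambda(w,y^{\mathrm{new}}),\qquad b^{\mathrm{new}}=b.
\end{equation}

\begin{thm}\label{Thm_Reduce}
Let $V$ be a frame of $P$, and let $v\in P$ satisfy $\lambda(v,v)=0$.
\begin{enumerate}
\item Some frame equivalent to $V$ has a totally isotropic subspace $U$ with $v\in UR$.
\item If $v$ is unimodular, then some frame equivalent to $V$ contains $v$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be the Cayley tree of $F$, with unit edges and the left action. The action is free on vertices and on midpoints of edges. A \emph{direction} at $x\in T$ is a component of $T-\{x\}$. Regard elements of $R$ as finitely supported functions on vertices. Let $d(\xi,\eta)$ be the greatest distance between points of the two supports, or $-\infty$ if $\xi$ or $\eta$ is zero. A nonzero $\xi$ has \emph{radius} $\rho=d(\xi,\xi)/2$ and a \emph{center} $x$, which is a vertex or a midpoint. The greatest distance from any point $z$ to its support is $d(z,x)+\rho$.

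Choose a frame equivalent to $V$ and a decomposition of it into blocks. Define the \emph{length} of a line $\gens w$, in which $v$ has component $wy$, to be $d(y,y)$. Define the length of a plane, in which $v$ has component $ua+u'b$, to be $\max\{d(a,b),d(b,b)\}$. Let $D$ be the greatest length. We first show that $D\leq0$ can be achieved.

Suppose not. Call the blocks of length $D$ \emph{top} blocks, and let $N$ be their total dimension. For a top block $B$, let $x_B$ and $\rho_B\leq D/2$ be the center and radius of $y$ or of $b$. \emph{Assign} the radius $D/2$ to $y$, the radius $\rho_B$ to $b$, and the radius $D-\rho_B$ to $a$. Each coordinate is supported in the ball about $x_B$ of its assigned radius. Conversely, these support conditions force length at most $D$. Let $\rho$ be the least $\rho_B$. Make the choices so that $(D,N,\rho)$ is lexicographically minimal. Shifting a block translates its coordinates, so we may assume that any two centers $x_B$ in the same $F$-orbit are equal.

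Let $h,q$ be vertices at distance $D$. The coefficient of $h^{-1}q$ in $\lambda(v,v)$ is
\begin{equation}\label{Eqn_Coeff}
\sum\lambda(e_i,e_j)\,\xi_i(fh)\,\xi_j(fq)=0.
\end{equation}
The sum is over $f\in F$ and basis vectors $e_i,e_j$ of a common block, with coordinates $\xi_i,\xi_j$. A term can be nonzero only if the block $B$ is top and $f^{-1}x_B$ is the point of the segment $[h,q]$ whose distance from $h$ is the assigned radius of $\xi_i$.

\emph{Case of $\rho=D/2$.} Fix a center $x$, and let $V_x$ be the sum of the top blocks centered there. Write the component of $v$ in $V_xR$ as $\sum v_gg$ with $v_g\in V_x$. For each direction $\sigma$ at $x$, let $A_\sigma$ be the span of those $v_g$ with $g\in\sigma$ and $d(x,g)=D/2$. By (\ref{Eqn_Coeff}), the $A_\sigma$ are mutually orthogonal.

If they span $V_x$, then each is nondegenerate, and we split each into blocks. The coordinates in $A_\sigma$ reach the sphere of radius $D/2$ only in the direction $\sigma$, so these blocks have length less than $D$. If they do not span, choose $0\neq z\in V_x$ orthogonal to all of them. The support of $\lambda(z,v)$ misses that sphere. Split $V_x$ into blocks, one of which is the line $\gens z$ if $z$ is anisotropic, or a plane with $u=z$ if $z$ is isotropic. This block has length less than $D$, and the others have length at most $D$. Either way, minimality is contradicted.

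\emph{Case of $\rho<D/2$.} Fix a top plane $B_1$ of radius $\rho$, with center $x$ and coordinates $a,b$. Let $B_1,\ldots,B_s$ be all the top planes of center $x$ and radius $\rho$, with first basis vectors $u_i$ and second coordinates $b_i$, so that $b_1=b$. For a direction $\sigma$ at $x$, let $\Sigma_\sigma$ be the set of vertices outside $\sigma$ at distance $\rho$ from $x$.

\emph{Step 1. The restrictions of the $b_i$ to $\Sigma_\sigma$ are linearly independent.} Otherwise there is $z=\sum c_iu_i\neq0$ such that $\lambda(z,v)=\sum c_ib_i$ is zero or has radius less than $\rho$. Extend $z$ to a basis of the span of the $u_i$. Split $B_1\perp\cdots\perp B_s$ into planes having these as their first basis vectors. The new coordinates obey the old support conditions. The plane of $z$ either is not top or has smaller radius, which contradicts minimality.

So there are functionals $\theta_\sigma$, each a linear combination of evaluations at points of $\Sigma_\sigma$, with $\theta_\sigma(b)=1$ and $\theta_\sigma(b_i)=0$ for $i>1$.

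\emph{Step 2. Division by $b$.} Let $\xi$ be a coordinate of a top block $B\neq B_1$ with assigned radius $r>\rho$, and let $w$ be its basis vector. Let $f\in F$ satisfy $d(x,f^{-1}x_B)=r-\rho$, and let $\sigma$ be the direction at $x$ containing $f^{-1}x_B$. Apply (\ref{Eqn_Move}) to the plane $B_1$ with $m=\theta_\sigma(f^{-1}\xi)f$. This replaces $\xi$ by $\xi-mb$, and so achieves
\begin{equation}\label{Eqn_Divided}
\theta_\sigma(f^{-1}\xi)=0.
\end{equation}
The support of $fb$ lies in the ball of radius $\rho$ about $fx$, hence in the ball assigned to $\xi$. It misses the points read by (\ref{Eqn_Divided}) for every other $f$. Also $\lambda(w,y^{\mathrm{new}})$ is supported within $D-r$ of $x_B$, so the change in $a$ is supported within $D-\rho$ of $x$. Thus all support conditions persist, and we may arrange (\ref{Eqn_Divided}) for all such $\xi$ and $f$.

\emph{Step 3. Shortening of $a$.} Let $\Phi=\{f\in F\mid d(x,fx)=D-2\rho\}$. This finite set is closed under inversion and omits $1$. For $f\in\Phi$, let $\sigma(f)$ be the direction at $x$ containing $f^{-1}x$, and put $c_f=\theta_{\sigma(f)}(f^{-1}a)$.

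Let $q$ be a vertex at distance $D-\rho$ from $x$, in the direction $\sigma$. Apply $\theta_\sigma$ to (\ref{Eqn_Coeff}), regarded as a function of $h\in\Sigma_\sigma$. The terms with $\xi_i=b$ give $a(q)$. Those from other blocks vanish, by Step 1 and (\ref{Eqn_Divided}). Those with $\xi_i=a$ give $c_f\,b(fq)$, if there is an $f\in\Phi$ with $f^{-1}x\in[x,q]$, and zero otherwise. All remaining $f\in\Phi$ have $b(fq)=0$. Therefore
\[
(a+cb)(q)=0,\qquad\text{where } c=\sum_{f\in\Phi}c_ff^{-1}.
\]
Take $q=fh$ with $f\in\Phi$ and $h\in\Sigma_{\sigma(f)}$. Then $a(fh)=-c_{f^{-1}}b(h)$, and applying $\theta_{\sigma(f)}$ gives $c_f=-c_{f^{-1}}$. Hence $c$ is a sum of elements $m-\bar m$. So transvections replace $u'$ by $u'-uc$, and thereby $a$ by $a+cb$. Now $B_1$ has length less than $D$, a contradiction.

\emph{Conclusion.} We may assume $D\leq0$. After shifts, the components of $v$ in the blocks of length zero add up to a vector $v_0$ of the frame. Every other nonzero component has the form $ua$. So $v_0$ is isotropic, and $v_0$ together with these $u$ spans the subspace $U$ of (1).

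For (2), choose orthogonal planes $\gens{u_i,u_i'}$ in the frame such that the $u_i$ are a basis of $U$. Then $v=\sum u_ia_i$ for a unimodular column $(a_i)$. The move (\ref{Eqn_Move}) for the $i$-th plane, with $w=u_j'$, adds $\bar ma_j$ to $a_i$ and changes no other coordinate. By Cohn's theorems, such operations reduce the column to one with a single nonzero entry, which is a monomial. A last shift puts $v$ in the frame.
\end{proof}

\begin{cor}\label{Cor_FieldCancel}
If $P\perp H$ has a frame, then so does $P$.
\end{cor}

\begin{proof}
Let $e$ be an isotropic basis vector of $H$, and choose a frame $V$ containing it. Then $(V\cap e^\perp)/ke$ is a frame of $e^\perp/eR\iso P$.
\end{proof}

Call two lagrangians \textbf{close} if they have a common summand of corank at most one.

\begin{cor}\label{Cor_Lagr}
Let $\ell$ be a lagrangian of $P$. Then $\ell$ is spanned by a subspace of some frame. For any isotropic $y\in P$, a chain of close lagrangians joins $\ell$ to a lagrangian containing $y$.
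\end{cor}

\begin{proof}
Choose a basis of $\ell$ and dual vectors in $P$. Every self-conjugate element of $R$ is a scalar plus some $c+\bar c$. So we can add elements of $\ell$ to the dual vectors to make their Gram matrix scalar-valued. This gives a frame $V$ with $\ell=\ell_0R$ and $\ell_0\subset V$.

For an isotropic $z\in V-\ell_0$, the subspace $(\ell_0\cap z^\perp)+kz$ spans a lagrangian close to $\ell$. By repetition we can absorb any totally isotropic subspace of $V$. By Theorem \ref{Thm_Reduce}(1), it remains to pass to an adjacent frame. The shift of a line $W$ fixes $\ell_0\cap W^\perp$, so it carries $\ell$ to a close lagrangian. For the shift of a plane $\gens{u,u'}$, or for $t_{u,m}$, first absorb $u$. The isometry then preserves $\ell$.
\end{proof}

\section{Neighboring lattices}\label{Sec_Neighbor}

Put $\Lambda=\Z F$. Finitely generated projective $\Lambda$-modules are free \cite{Bass}. Let $E$ be a form over $\Q F$. A \textbf{lattice} in $E$ is a finitely generated free $\Lambda$-submodule $K$ which spans $E$ over $\Q$. Its dual is $K^\#=\{x\mid\lambda(x,K)\subset\Lambda\}$, and we write $\eps K=K\xo_\Lambda\Z$.

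For a prime $p$, put $R=\F_pF$. Since $R$ has projective dimension one over $\Lambda$, the kernel of an epimorphism from a lattice to a free $R$-module is again a lattice.

Suppose $L=L^\#$, and let $I\subset L/pL$ be a totally isotropic summand. Let $K\subset L$ be the preimage of $I^\perp$. Then $pK^\#$ is the preimage of $I$. The \textbf{discriminant} $K^\#/K$ is an extension of $I$ by $(L/pL)/I^\perp$ and is killed by $p$. So it is $R$-free of twice the rank of $I$, and $p\lambda$ induces a form on it. Its lagrangians correspond to the self-dual lattices containing $K$.

If $I=vR$, we write $K=L_v$. A self-dual lattice containing some $L_v$ is a \textbf{neighbor} of $L$. Close lagrangians in a discriminant give equal or neighboring lattices.

\begin{prop}\label{Prop_Chain}
Any two self-dual lattices $L,L'$ in $E$ are joined by a chain of neighbors.
\end{prop}

\begin{proof}
Choose a lattice $N\subset L\cap L'$. We induct on the index $[\eps L':\eps N]$. If $N=L'$, then $L=L'$. Otherwise $L'/N$ has an element of some prime order $p$, so $N/pN\to L'/pL'$ has a nonzero kernel. This kernel is a summand. Choose $x\in N$ representing a member of a basis of it, and put $y=x/p\in L'$.

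Then $N'=N+y\Lambda$ is a lattice, and $N'/N\iso R$. Since $H_1(F;R)=0$, we have $[\eps N':\eps N]=p$. So it suffices to join $L$ to a self-dual lattice containing $N'$.

The image $z$ of $x$ in $L/pL$ is isotropic, and $z^\perp$ is a summand. Hence $I=(z^\perp)^\perp$ is a totally isotropic summand with $I^\perp=z^\perp$. The preimage $K$ of $I^\perp$ contains $N$, because $\lambda(x,N)=p\lambda(y,N)\subset p\Lambda$. Furthermore $y\in K^\#$, and its class in $K^\#/K$ is isotropic. Apply Corollary \ref{Cor_Lagr} to this class and the lagrangian $L/K$.
\end{proof}

\begin{prop}\label{Prop_Rational}
Let $L$ be a form over $\Lambda$. Then $L\xo\Q$ contains a self-dual lattice isometric to $L^0:=\eps L\xo\Lambda$.
\end{prop}

\begin{proof}
By the splitting theorems of Cappell and Ranicki \cite{Cappell,Ranicki},
\[
L_0(\Q F)\iso L_0(\Q)\oplus L_{-1}(\Q)^n=L_0(\Q).
\]
So $L\xo\Q$ has a frame after adding hyperbolic planes. By Corollary \ref{Cor_FieldCancel}, it already has one. Augmentation maps that frame isometrically onto $\eps L\xo\Q$.
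\end{proof}

\section{Cancellation over the integers}\label{Sec_Cancel}

A form $L$ over $\Lambda$ is \textbf{extended} if $L\iso L^0$. A self-conjugate element of $\Lambda$ has the shape $c+\bar c$ if and only if its constant term, or equivalently its augmentation, is even. An integral lattice is \textbf{even} if all $\lambda(x,x)$ have this shape, and \textbf{odd} otherwise. Let $e,f$ be the standard basis of $H$, and let $H(p)\subset H$ be spanned by $e$ and $pf$. The same symbols denote the corresponding lattices over $\Z$.

\subsection{Lifting of isometries}

In the next proposition, $K\subset K^\#$ is a lattice whose discriminant $\Delta$ is a free $\F_pF$-module. If $K$ is even, then $q(w)=\eps\lambda(\tilde w,\tilde w)\in\Q/2\Z$ is independent of the lift $\tilde w\in K^\#$ of $w\in\Delta$.

\begin{prop}\label{Prop_Lift}
Assume either
\begin{enumerate}
\item[(a)] $K$ has an orthogonal summand $H^4\perp\gens1$, or
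\item[(b)] $K$ is even and has an orthogonal summand $H^4$.
\end{enumerate}
Let $W\subset\Delta$ be a constant subspace. Let $X$ be an even $\Z$-lattice of rank at most four, and let $\iota:X^\#/X\to W$ be an isometry of bilinear forms, which in case (b) also preserves $q$. Then $\iota$ is induced by an embedding of $X\xo\Lambda$ as an orthogonal summand of $K$.

In particular, if $\dim W\leq2$, then each shift of $W$ lifts to an isometry of $K$.
\end{prop}

\begin{proof}
Let $x_i$ be a basis of $X^\#$. Lift $\iota(x_i)$ to $y_i\in K^\#$ orthogonal to $H^4$. The hermitian matrix
\[
\delta_{ij}=x_i\cdot x_j-\lambda(y_i,y_j)
\]
has entries in $\Lambda$. In case (b), its diagonal entries have even augmentation. In case (a), we arrange this by adding the generator of $\gens1$ to some of the $y_i$. So $\delta=\beta+\beta^*$ for a matrix $\beta$ over $\Lambda$. With $e_i,f_i$ the basis of $H^4$, the rule
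\[
x_i\longmapsto y_i+e_i+\sum_jf_j\beta_{ji}
\]
embeds $X^\#\xo\Lambda$ isometrically in $K^\#$ and carries $X\xo\Lambda$ into $K$. Each element of $K$ pairs integrally with $X^\#$, so its orthogonal projection to the span of $X$ lies in $X\xo\Lambda$. Thus $X\xo\Lambda$ is an orthogonal summand.

Now suppose $\dim W\leq2$. In case (a), choose any quadratic refinement $q$ on $W$. Nikulin proved that a nondegenerate finite quadratic form $q$ is the discriminant form of an even lattice of signature $(t_+,t_-)$, provided that $t_+-t_-\equiv\operatorname{sign}q\pmod 8$ and $t_++t_-$ exceeds the minimal number of generators \cite[Cor.~1.10.2]{Nik}. Every residue modulo 8 occurs with $t_++t_-\in\{3,4\}$. So a suitable $X$ exists. The required lift is $x\xo r\mapsto x\xo gr$ on $X\xo\Lambda$ and the identity on its complement.
\end{proof}

\begin{prop}\label{Prop_Neighbor}
Let $L,L'$ be self-dual lattices containing a lattice $K$ whose discriminant $\Delta$ is $\F_pF$-free of rank two. Assume either
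\begin{enumerate}
\item[(a)] $K$ has an orthogonal summand $H^5\perp\gens1$, or
\item[(b)] $K$ has an orthogonal summand $H^5$, and $L,L'$ are even.
\end{enumerate}
Then $L\iso L'$.
\end{prop}

\begin{proof}
Shifts of blocks in $\Delta$ lift to $K$ by Proposition \ref{Prop_Lift}. We show that each transvection $t_{u,cg}$ also lifts.

Replace one summand $H$ of $K$ by $H(p)$. This gives $K'\subset K$, whose discriminant is the sum of $\Delta$ and a hyperbolic plane with basis $\bar e,\bar f$. For isotropic $w$ in that plane, define the isometry
\[
E(w)(x)=x+w\lambda(u,x)-u\lambda(w,x).
\]
Direct calculation gives $[E(\bar em),E(\bar f)]=t_{u,m}$ for each monomial $m$. If $s$ is the shift of $\gens{\bar e,\bar f}$ by $g$, then
\[
t_{u,cg}=[sE(\bar ec)s^{-1},E(\bar f)]\qquad\text{and}\qquad[E(\bar ec),E(\bar f)]=1.
\]
So $t_{u,cg}$ is a product of conjugates of $s^{\pm1}$. Each conjugate is the shift of a constant plane, and hence lifts to $K'$. The product of the lifts fixes $K/K'$. So it preserves $K$ and induces $t_{u,cg}$ on $\Delta$.

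By Corollary \ref{Cor_Lagr}, some frame $V$ of $\Delta$ contains a generator $u$ of $L/K$. By Theorem \ref{Thm_Reduce}(2), after moving $L'$ by an isometry of $K$, we may assume that $V$ contains a generator $u'$ of $L'/K$. If $u$ and $u'$ are proportional, then $L=L'$. Otherwise, rescale them to be a hyperbolic basis of $V$. In case (b), note $q(u)=q(u')=0$. So Proposition \ref{Prop_Lift} applies with $X=H(p)$. The isometry of $X$ which exchanges its two basis vectors then carries $L$ to $L'$.
\end{proof}

\subsection{Bounded stabilization}

\begin{thm}\label{Thm_Seven}
For every form $L$ over $\Lambda$, the form $L\perp H^7$ is extended.
\end{thm}

\begin{proof}
By Propositions \ref{Prop_Chain} and \ref{Prop_Rational}, a chain of neighbors joins $L$ to $L^0$. Add $H^5\perp\gens1$ to each member and apply Proposition \ref{Prop_Neighbor}(a). We obtain, for every $L$,
\begin{equation}\label{Eqn_Odd}
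L\perp H^5\perp\gens1\iso L^0\perp H^5\perp\gens1.
\end{equation}

\emph{Case of $L$ odd.} Choose $x\in L$ with $\lambda(x,x)=1+c+\bar c$. Then $x+e-fc$ has norm one, so $L\perp H\iso L_1\perp\gens1$ for some form $L_1$. By (\ref{Eqn_Odd}) for $L_1$, the form $L\perp H^6$ is extended.

\emph{Case of $L$ even.} Use (\ref{Eqn_Odd}) to identify
\[
M:=L\perp H^5\perp\gens1\perp\gens{-1}=L^0\perp H^5\perp\gens1\perp\gens{-1}.
\]
Let $v,v^0\in M/2M$ be the sums of the last two basis vectors in these two decompositions. They are isotropic and unimodular, and
\[
M_v\iso L\perp H^5\perp H(2),\qquad M_{v^0}\iso L^0\perp H^5\perp H(2).
\]
Each frame $V$ of $M/2M$ has a unique \emph{characteristic vector} $\omega\in V$, with $\lambda(\omega,x)=\lambda(x,x)$ for all $x\in V$. The second decomposition gives a frame with $\omega=v^0$. By Theorem \ref{Thm_Reduce}(2), an equivalent frame contains $v$. Since $\eps\lambda(v,x)=\eps\lambda(x,x)$ on all of $M/2M$, that frame has $\omega=v$.

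We claim that the isometry class of $M_\omega\perp H$ is the same for adjacent frames. Transvections and shifts of alternating planes fix $\omega$. Any other plane is a sum of two constant lines. So it suffices to lift the shift of a constant line $\gens w\subset V$ to $M\perp H$, acting trivially on $H/2H$.

Choose a lift $\tilde w\in M$, and write its norm as $1+2(j+d+\bar d)$ with $j\in\Z$. After replacing $\tilde w$ by $\tilde w(1+2d)$, the norm is $\pm1+4h$ for some self-conjugate $h$. Since $\dim V$ is even, there is an anisotropic $x\in V$ orthogonal to $w$. Adding twice a lift of $x$ to $\tilde w$ changes the parity of $\eps h$. So we may assume $h=c+\bar c$. Then $\tilde w+2(e-fc)$ has norm $\pm1$. Multiplying this basis vector by $g$, and fixing its complement, is the required lift.

The claim yields
\[
L\perp H^6\perp H(2)\iso L^0\perp H^6\perp H(2).
\]
Both $L\perp H^7$ and $L^0\perp H^7$ are even, self-dual lattices containing a copy of this lattice. They are isometric by Proposition \ref{Prop_Neighbor}(b).
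\end{proof}

\subsection{Existence of hyperbolic planes}

\begin{prop}\label{Prop_Plane}
Let $L$ be a self-dual lattice of rank $r\geq12$ which contains a hyperbolic plane. Then every $L_v$, and hence every neighbor of $L$, contains a hyperbolic plane.
\end{prop}

\begin{proof}
Let $p$ be the prime in question. If $p=2$, put $q(y)=\eps\lambda(\tilde y,\tilde y)\in\Z/4$ for $y\in L/2L$; this is independent of the lift $\tilde y$. Call a hyperbolic pair $e',f'$ in $L/pL$ \emph{admissible} if $p$ is odd, or if $p=2$ and $q(e')=q(f')=0$.

\emph{Step 1. If $L=H\perp L_1$, then every admissible pair $e',f'$ in $L_1/pL_1$ lifts to a hyperbolic pair in $L$.} There is a lift $y\in L_1$ of $f'$ whose norm has constant term divisible by $2p$. For odd $p$, multiply any lift by $1+p$. For $p=2$, any lift will do, since the constant term is congruent to $q(f')$ modulo 4. So $\lambda(y,y)=c+\bar c$ with $c\in p\Lambda$. Define an isometry $\alpha$ of $L$ by
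\[
\alpha(x)=x+y\lambda(e,x)-e\lambda(y,x)-ec\lambda(e,x).
\]
Define $\beta$ likewise, with $f$ and $e'$ in the roles of $e$ and $f'$. Modulo $p$, the map $\alpha$ sends $f\mapsto f+f'$ and $e'\mapsto e'-e$ and fixes $e,f'$. The map $\beta$ sends $e\mapsto e+e'$ and $f'\mapsto f'-f$ and fixes $f,e'$. So $\alpha\beta\alpha$ carries $e,f$ to a lift of $e',f'$.

\emph{Step 2. Let $V$ be a frame of $L/pL$, let $B\subset V$ be a constant plane, and let $W\subset V$ have dimension at most two. Then $V$ contains an admissible pair orthogonal to $B$ and $W$.} The complement of $B+W$ in $V$ has dimension at least $r-4$, and its radical has dimension at most two. So it contains a nondegenerate subspace of dimension at least six. This suffices for odd $p$. For $p=2$, that subspace contains a nondegenerate alternating subspace of dimension at least four. There $q/2$ is a nondegenerate quadratic form, which has a hyperbolic pair.

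\emph{Step 3.} Write $L=H\perp L_1$. By Theorem \ref{Thm_Seven} and Corollary \ref{Cor_FieldCancel}, the form $L_1/pL_1$ has a frame. So $L/pL$ has a frame $V_0$ containing the reductions of $e,f$. By Theorem \ref{Thm_Reduce}(2), there is a chain of adjacent frames $V_0,\ldots,V_s$ with $v\in V_s$.

Suppose $V_i$ contains the reduction of a hyperbolic pair of $L$. The isometry from $V_i$ to $V_{i+1}$ fixes the complement of a subspace $W\subset V_i$ of dimension at most two. By Steps 2 and 1, the frame $V_{i+1}$ also contains the reduction of a hyperbolic pair of $L$. Finally, apply the two steps in $V_s$ with $W=\F_pv$. The resulting hyperbolic pair lies in $L_v$.
\end{proof}

\begin{thm}\label{Thm_Cancel}
Let $L$ be a form over $\Lambda$ such that $\eps L$ has signature $(b^+,b^-)$ with $b^\pm\geq7$ and $b^++b^-\geq24$. Then $L$ is extended.
\end{thm}

\begin{proof}
Let $N$ be a form of rank at least 12 with $\eps N$ indefinite. By the classification of indefinite unimodular $\Z$-lattices, $N^0$ contains a hyperbolic plane. By Propositions \ref{Prop_Chain}, \ref{Prop_Rational}, and \ref{Prop_Plane}, so does $N$. Applying this seven times gives $L\iso L_1\perp H^7$. Now use Theorem \ref{Thm_Seven}.
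\end{proof}

\section{Splitting of 4-manifolds}\label{Sec_Split}

Let $X$ be an oriented Poincar\'e 4-complex with fundamental group $F$. Hillman proved that the equivariant intersection pairing on $\pi_2(X)$ is a form over $\Lambda$, and that this form determines the oriented homotopy type \cite{Hil04}. Its augmentation is the ordinary intersection form.

\begin{thm}\label{Thm_Exist}
A Poincar\'e complex $X$ satisfying (\ref{Hyp_Range}) is homotopy equivalent to $X_0\,\#\,n(S^1\x S^3)$, for any closed, simply-connected $\TOP$ 4-manifold $X_0$ with the same ordinary intersection form as $X$. Such an $X_0$ exists.
\end{thm}

\begin{proof}
The manifold $X_0$ exists by Freedman's theorem \cite[\S10.1]{FQ}. The two equivariant forms are isometric by Theorem \ref{Thm_Cancel}, so Hillman's theorem applies.
\end{proof}

\begin{thm}\label{Thm_TOP}
Let $X$ be a closed, oriented $\TOP$ 4-manifold with fundamental group $F$. Suppose $X$ satisfies (\ref{Hyp_Range}) or has a connected summand $\#\,7(S^2\x S^2)$. Then $X$ is $s$-cobordant to $X'=X_0\,\#\,n(S^1\x S^3)$, where $X_0$ is the simply-connected manifold with the same ordinary intersection form and Kirby--Siebenmann invariant as $X$.
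\end{thm}

\begin{proof}
If the ordinary form is even, then $X$ is spin and $\ks(X)\equiv\sigma(X)/8$. So $X_0$ exists in all cases \cite[\S10.1]{FQ}. By Theorem \ref{Thm_Cancel} or \ref{Thm_Seven}, and Hillman's theorem, there is an orientation-preserving homotopy equivalence $h:X\to X'$.

The normal invariant of $h$ has zero signature component, so it is given by a class $\alpha\in H_2(X';\Z_2)$. This class is spherical, since $H_2(F;\Z_2)=0$. It satisfies
\[
\gens{w_2(X'),\alpha}=\ks(X)-\ks(X')=0.
\]
Such a class is the normal invariant of a self-equivalence $h'$ of $X'$, the Novikov pinch map, which is the identity on $\pi_1$ (see \cite{KT}). So there is a normal bordism from $h$ to $h'$, with surgery obstruction in $L_5^h(\Lambda)$.

Khan's theorem \cite[Thm.~2.2]{Khan} states that every element of $L_5^h(\Z\pi)$ is the obstruction of a $\TOP$ normal map to $X'\x[0,1]$ relative to the boundary, under two conditions. First, the assembly components on $H_1(\pi;\Z)\oplus H_3(\pi;\Z_2)$ must map onto $L_5^h(\Z\pi)$. Second, the Hurewicz map $(\pi_2(X')\xo\Z_2)_\pi\to H_2(X';\Z_2)$ must be injective. The first holds for $\pi=F$ by \cite{Cappell}, and the second holds because $\pi_2(X')=H_2(X_0)\xo\Lambda$.

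Attach such a normal map at the $X'$ end so as to cancel the obstruction. Surgery in dimension five now produces an $h$-cobordism from $X$ to $X'$. It is an $s$-cobordism, since $\mathrm{Wh}(F)=0$.
\end{proof}

The normal bordism attached in that proof need not be smoothable. We correct for this by a homeomorphism of one end. Galvin constructs homeomorphisms with the same effect in the presence of a smooth $S^2\x S^2$ summand \cite[Thm.~1.1]{Galvin}; here a topological $E_8$ summand serves instead.

\begin{thm}\label{Thm_DIFF}
Let $X$ be a $\DIFF$ manifold satisfying (\ref{Hyp_Range}). Let $X_0$ be the result of smooth surgery on circles representing a basis of $F$. Then $X$ is smoothly $s$-cobordant to $X'=X_0\,\#\,n(S^1\x S^3)$. Two such manifolds $X$ with the same $n$ and isometric ordinary intersection forms are smoothly $s$-cobordant.
\end{thm}

\begin{proof}
The manifold $X_0$ is simply-connected and has the same ordinary form as $X$. So Theorem \ref{Thm_TOP} gives a $\TOP$ $s$-cobordism $W$ from $X$ to $X'$. The only obstruction to extending the smooth structure of its boundary \cite{KS} is
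\[
\ks(W,\partial W)\in H^4(W,\partial W;\Z_2)\iso H_1(X';\Z_2).
\]
Attaching the mapping cylinder of a self-homeomorphism $\phi$ of $X'$ adds the corresponding obstruction of that cylinder. If $\phi$ acts trivially on $H_1$, then $H_1(X';\Z_2)$ injects into the homology of the mapping torus $T_\phi$, and the added class maps to the dual of $\ks(T_\phi)$. So it suffices to make that dual equal to any given basis element $\gamma$.

The form of $X_0$ is indefinite and one of $b_2^\pm$ is at least 12. Hence it has an orthogonal summand $\pm E_8$. By Freedman's classification, $X'$ is homeomorphic to $Y\,\#\,Z$, where $Z$ is the $\pm E_8$ manifold and $\ks(Y)=\ks(Z)=1$. Let $\phi$ slide the summand $Z$ once around a loop in $Y$ representing $\gamma$.

Write $t$ for the class of the circle factor in $Y\x S^1$. Then $T_\phi$ is obtained from $Y\x S^1$ by replacing a neighborhood of a loop in the class $\gamma+t$ with $(Z-\operatorname{int}D^4)\x S^1$. By additivity, $\ks(T_\phi)$ is dual to $t+(\gamma+t)=\gamma$. This proves the first assertion.

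For the second, the two simply-connected manifolds are smoothly $h$-cobordant by Wall's theorem \cite{Wall}. Sum that $h$-cobordism along an arc with $(\#\,n(S^1\x S^3))\x[0,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{Projective modules over free groups are free}, J. Algebra \textbf{1} (1964).

\bibitem{Cappell} S. Cappell, \emph{Unitary nilpotent groups and Hermitian $K$-theory.~I}, Bull. Amer. Math. Soc. \textbf{80} (1974).

\bibitem{CH} A. Cavicchioli and F. Hegenbarth, \emph{On 4-manifolds with free fundamental group}, Forum Math. \textbf{6} (1994).

\bibitem{Cohn64} P. M. Cohn, \emph{Free ideal rings}, J. Algebra \textbf{1} (1964).

\bibitem{Cohn66} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. IH\'ES \textbf{30} (1966).

\bibitem{CS} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$}, Forum Math. \textbf{23} (2011).

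\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{Galvin} D. Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of 4-manifolds}, arXiv:2405.07928.

\bibitem{HK} I. Hambleton and M. Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993).

\bibitem{HKT} I. Hambleton, M. Kreck, and P. Teichner, \emph{Topological 4-manifolds with geometrically two-dimensional fundamental groups}, J. Topol. Anal. \textbf{1} (2009).

\bibitem{HT} I. Hambleton and P. Teichner, \emph{A non-extended hermitian form over $\Z[\Z]$}, Manuscripta Math. \textbf{93} (1997).

\bibitem{Hil95} J. Hillman, \emph{Free products and 4-dimensional connected sums}, Bull. London Math. Soc. \textbf{27} (1995).

\bibitem{Hil04} J. Hillman, \emph{$PD_4$-complexes with free fundamental group}, Hiroshima Math. J. \textbf{34} (2004).

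\bibitem{Hog} C. Hog-Angeloni, \emph{A short topological proof of Cohn's theorem}, Lecture Notes in Math. 1440, Springer, 1990.

\bibitem{Khan} Q. Khan, \emph{On fibering and splitting of 5-manifolds over the circle}, Topology Appl. \textbf{156} (2008).

\bibitem{KS} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem{KT} R. Kirby and L. Taylor, \emph{A survey of 4-manifolds through the eyes of surgery}, arXiv:math/9803101.

\bibitem{Kneser} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957).

\bibitem{KL} V. Krushkal and R. Lee, \emph{Surgery on closed 4-manifolds with free fundamental group}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002).

\bibitem{Nik} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

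\bibitem{OAI} OpenAI, \emph{A $PD_4$ group without an aspherical manifold model}, preprint, 2026, github.com/openai/math.

\bibitem{Ranicki} A. Ranicki, \emph{Algebraic $L$-theory, II: Laurent extensions}, Proc. London Math. Soc. (3) \textbf{27} (1973).

\bibitem{Wall} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964).

\end{thebibliography}

\end{document}
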